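\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\es}{\varnothing}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cut}[1]{\lVert C(#1)\rVert}
\DeclareMathOperator{\spn}{span}

\title{A short proof of facet lifting for the holographic entropy cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holographic entropy cone (HEC) records the minimum cut values between sets of terminals in weighted graphs. Avis and Hern\'andez-Cuenca proved that its superbalanced facets remain facets when terminals are added or subdivided. We give a short proof, which consists of attaching two leaves to a terminal and varying one edge weight. The same lemma shows that the cone is full-dimensional. It also removes the superbalance hypothesis: subadditivity is the only facet that can fail to lift. We include short proofs of their results on polyhedrality and on generating the extreme rays. The paper is self-contained.
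\end{abstract}

\tableofcontents

\section{Introduction}

The HEC is a family of cones $H_n\subseteq\RR^{2^n-1}$, introduced by Bao et al.\ \cite{Bao} to describe the entropies of holographic quantum states. Its points are the min-cut vectors of weighted graphs with $n$ terminals and a sink. Avis and Hern\'andez-Cuenca \cite{AH} developed its theory in this language. Their structural results culminate in a theorem relating the facets for different $n$ \cite[Theorem 5]{AH}: \emph{every zero-lift of a superbalanced facet of $H_n$ is a superbalanced facet of $H_{n+1}$.} This theorem is our main subject.

The proof in \cite{AH} is the only earlier one we know. It evaluates the determinant of a matrix of $2^n-1$ star graphs by induction, and reuses the block elimination to treat lifts that add an unused terminal. It then derives a criterion for superbalance in terms of coefficients, and reaches the other lifts by permuting terminals with the sink.

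We replace these steps by one observation. Attach two new terminals as leaves to an old one, and vary the weight of one new edge. The old min-cut values stay fixed, while each new one is a piecewise linear function with a single breakpoint. If the breakpoints are distinct, second differences produce all the new unit vectors.

The argument also proves more. It was believed that every facet other than subadditivity is superbalanced \cite{HHR}, but Ju and Czech \cite{JC} have recently given counterexamples for $n=7$. The theorem of \cite{AH} does not cover these. We determine exactly which lifts of an arbitrary facet are facets, a result that appears to be new.

Our construction has precedents. Splitting an element by a minimum formula is a known operation on polymatroids, see Csirmaz \cite{Cs}. Varying an edge weight to move one min-cut value at a time is used in the lower bound of Khan et al.\ \cite{KRTV} for mimicking networks. Star graphs with one distinguished leg appear in \cite{HRR,AH}.

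Section~\ref{defs} contains the definitions and the splitting lemma, from which the dimension of $H_n$ follows at once. Sections~\ref{poly} and~\ref{rays} reprove the other two foundational results of \cite{AH}, on polyhedrality and on extreme rays. There the constructions are the known ones and only the arguments are shortened. Section~\ref{facets} proves the lifting theorem and its extension, and does not depend on Sections~\ref{poly} and~\ref{rays}. We do not revisit the contraction method or the computations of \cite{AH}. Only textbook facts about convex cones \cite{Sch} are assumed.

\section{Definitions and basic tools}
\label{defs}

Let $T$ be a set of $n+1\ge2$ \emph{terminals}. In \cite{AH}, $T=[n]\cup\{N\}$ and $N$ is called the sink. We treat the sink like any other terminal. A \emph{graph} is a complete graph on a finite set $V\supseteq T$ with nonnegative edge weights, and the vertices outside $T$ are \emph{bulk} vertices. For $W\subseteq V$, let $\cut{W}$ be the total weight of the edges leaving $W$. We call $W$ a \emph{cut for} $W\cap T$. The \emph{$S$-vector} of the graph is given by
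\begin{equation}
 S_I=\min_{W\cap T=I}\cut{W},\qquad I\subseteq T,
\end{equation}
and a minimizer is a \emph{min-cut} for $I$. In subscripts, juxtaposition denotes union.

Every $S$-vector lies in the space $E_T$ of set functions with $S_\es=0$ and $S_I=S_{T\setminus I}$. For any fixed $x\in T$, the entries indexed by the non-empty subsets of $T\setminus\{x\}$ are coordinates on $E_T$. Taking $x=N$ identifies $E_T$ with $\RR^{2^n-1}$. The \emph{holographic entropy cone} $H_T$, also written $H_n$, is the set of all $S$-vectors. It is a convex cone, because weights can be scaled and gluing two graphs along $T$ adds their $S$-vectors. The \emph{Bell pair} $B^{xy}$ is the $S$-vector of a single unit edge between distinct terminals $x,y$. Thus $B^{xy}_I$ is $1$ if $I$ contains exactly one of $x,y$, and $0$ otherwise.

A surjection $\varphi:T'\to T$ defines a linear map $\pi:E_{T'}\to E_T$ by $(\pi S')_I=S'_{\varphi^{-1}(I)}$. We have
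\begin{equation}\label{onto}
 \pi(H_{T'})=H_T .
\end{equation}
Indeed, merging each fibre of $\varphi$ into one vertex turns a graph for $S'$ into a graph for $\pi S'$. Conversely, in a graph on $T$ we can rename each terminal as one of its preimages, and add the other preimages as isolated vertices.

\subsection{Splitting a terminal}

Fix $x\in T$, and put $R=T\setminus\{x\}$ and $T'=R\cup\{a,b\}$. The surjection $T'\to T$ that fixes $R$ and sends $a,b$ to $x$ is called a \emph{split} of $x$. For $K\subseteq R$ define a linear form on $E_T$ by
\[
 d^x_K(S)=S_{Kx}-S_K .
\]

\begin{lemma}\label{split}
Let $F\subseteq H_T$ be a convex cone on which no two of the forms $d^x_K$, $K\subseteq R$, agree identically. Then, for the split of $x$, the cone $F'=H_{T'}\cap\pi^{-1}(F)$ spans $\pi^{-1}(\spn F)$.
\end{lemma}

\begin{proof}
By \eqref{onto} we have $\pi(F')=F$, so it suffices to show that $\ker\pi\subseteq\spn F'$. Use the non-empty subsets of $R\cup\{a\}$ as coordinates on $E_{T'}$. Then $\pi$ forgets the coordinates containing $a$, and its kernel is spanned by the unit vectors $e_{Ka}$, $K\subseteq R$.

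A convex cone has interior points in its span, so it is not covered by finitely many proper subspaces of that span. Hence there is an $S\in F$ for which the numbers $t_K=d^x_K(S)$ are distinct. Let $L>\max_K|t_K|$ and $|t|<L$. In a graph for $S$, make $x$ a bulk vertex, and join it to $a$ with weight $L+t$ and to $b$ with weight $L$. Let $S^t$ be the new $S$-vector. A cut either omits $x$ or contains it, so for $K\subseteq R$,
\begin{equation}\label{fork}
\begin{aligned}
 S^t_K&=\min(S_K,\;S_{Kx}+2L+t)=S_K,\\
 S^t_{Ka}&=\min(S_K+L+t,\;S_{Kx}+L)=S_K+L+\min(t,t_K).
\end{aligned}
\end{equation}
The first line says that $\pi S^t=S$, so $S^t\in F'$. Near $t=t_K$, every coordinate of $S^t$ other than $Ka$ is an affine function of $t$. For small $\varepsilon>0$ we therefore get
\[
 2S^{t_K}-S^{t_K-\varepsilon}-S^{t_K+\varepsilon}=\varepsilon\,e_{Ka}. \qedhere
\]
\end{proof}

The hypothesis is easy to check on Bell pairs. For $j\in R$,
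\begin{equation}\label{bell}
 d^x_K(B^{xj})=\begin{cases}-1&\text{if } j\in K,\\ +1&\text{if } j\notin K.\end{cases}
\end{equation}
These values determine $K$. So Lemma~\ref{split} applies whenever $F$ contains all the $B^{xj}$.

\begin{proposition}\label{full}
$H_n$ has dimension $2^n-1$.
\end{proposition}

\begin{proof}
For $n=1$ the Bell pair spans $E_T$. If $H_T$ spans $E_T$, then Lemma~\ref{split} with $F=H_T$ shows that $H_{T'}$ spans $E_{T'}$.
\end{proof}

\subsection{Polyhedrality}
\label{poly}

Merging the vertices that no min-cut separates goes back to Hagerup et al.\ \cite{HKNR}, and Bao et al.\ \cite{Bao} used it to prove polyhedrality. Nested min-cuts reduce the number of vertices to a count of antichains \cite{CE,KRTV}. The bound in \cite[Corollaries 1 and 2]{AH} is $M(n)$, the number of antichains of non-empty, pairwise intersecting subsets of $[n]$, the empty antichain included. We follow the same route. Using all subsets of $T$ lets one uncrossing step replace the separate proofs of uniqueness, nesting and disjointness.

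\begin{theorem}\label{thm:poly}
$H_n$ is a rational polyhedral cone, and each of its points is the $S$-vector of a graph on $M(n)$ vertices.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of upward closed families $\mathcal I\subseteq2^T$ that contain exactly one set from each complementary pair. The members of such a family are non-empty and pairwise intersecting. The family is determined by its members that avoid $N$, and hence by the minimal ones among these. So $|\Lambda|\le M(n)$.

Identify $x\in T$ with $\{I:x\in I\}\in\Lambda$. Then $U_I=\{\mathcal I\in\Lambda:I\in\mathcal I\}$ is a cut for $I$. The weightings of the complete graph on $\Lambda$ for which every $U_I$ is a min-cut form a rational polyhedral cone $Q$. On $Q$ the $S$-vector is the integral linear function $(\cut{U_I})_I$. It remains to show that this function maps $Q$ onto $H_T$.

Take any graph. For each $I\not\ni N$, choose a min-cut $W_I$ with the fewest vertices. Put $W_{T\setminus I}=V\setminus W_I$, which is a min-cut for $T\setminus I$ with the most vertices. Let $I\subseteq J\subseteq T$. Comparing edge by edge gives
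\[
 \cut{W_I\cap W_J}+\cut{W_I\cup W_J}\le\cut{W_I}+\cut{W_J},
\]
so $W_I\cap W_J$ and $W_I\cup W_J$ are min-cuts for $I$ and $J$. If $N\notin I$, the first equals $W_I$. If $N\in I$, the second equals $W_J$. In both cases $W_I\subseteq W_J$.

Hence $\tau(v)=\{I:v\in W_I\}$ defines a map $V\to\Lambda$ fixing $T$. Give each edge on $\Lambda$ the total weight of its preimages. A cut $U\subseteq\Lambda$ then has the same weight and terminals as $\tau^{-1}(U)$, and $\tau^{-1}(U_I)=W_I$. So these weights lie in $Q$ and give the original $S$-vector. Adding isolated vertices, if needed, brings the vertex count to $M(n)$.
\end{proof}

\section{Generating the extreme rays}
\label{rays}

Fix the vertex set $V$ and write $S(w)$ for the $S$-vector of the weights $w$. Following \cite{AH}, let
\[
 P=\{(S,w): w\ge0,\ S\le S(w)\},
\]
where $S\in E_T$ and the inequalities are coordinatewise. This is a pointed polyhedral cone, defined by $w\ge0$ and the inequalities $S_{W\cap T}\le\cut{W}$.

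\begin{theorem}[{\cite[Theorem 2]{AH}}]\label{thm:rays}
If $(S,w)$ generates an extreme ray of $P$ and $w\neq0$, then $S=S(w)$. Every vector $S(w)$ is a sum of $S$-parts of such generators.
\end{theorem}

\begin{proof}
The first claim follows from the decomposition $(S,w)=(S(w),w)+(S-S(w),0)$ in $P$. For the second, write $(S(w),w)=\sum_i(S^i,w^i)$ as a sum of generators of extreme rays. A sum of minima is at most the minimum of the sum, so
\[
 S(w)=\sum_i S^i\le\sum_i S(w^i)\le S(w).
\]
Thus $S^i=S(w^i)$ for every $i$, which also rules out $w^i=0$.
\end{proof}

In particular, each extreme ray of the convex hull of the vectors $S(w)$ is the projection of an extreme ray of $P$. For $|V|=M(n)$ this convex hull is $H_n$, by Theorem~\ref{thm:poly}.

\section{Zero-lifting of facets}
\label{facets}

A linear form $q$ on $E_T$ is \emph{valid} if $qS\ge0$ on $H_T$. Its \emph{roots} form the convex cone $F(q)=H_T\cap\ker q$. A valid $q\ne0$ is a \emph{facet} if $F(q)$ spans $\ker q$. By Proposition~\ref{full}, this is the usual notion.

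The \emph{lift} of $q$ along a surjection $\varphi:T'\to T$ is $q'=q\circ\pi$. It is obtained by replacing each terminal by its fibre. Up to relabelling, every surjection is a composition of splits. By \eqref{onto}, $q'$ is valid if and only if $q$ is, and
\[
 F(q')=H_{T'}\cap\pi^{-1}(F(q)),\qquad \pi(F(q'))=F(q).
\]
Also $\pi$ is onto by \eqref{onto} and Proposition~\ref{full}. So $q'\neq0$ if and only if $q\ne0$, and $\pi(\ker q')=\ker q$. Consequently,
\begin{equation}\label{down}
 \text{if $q'$ is a facet, then so is $q$.}
\end{equation}

\subsection{Superbalanced facets}

We recall two definitions from \cite{AH}. Write $qS=\sum_{\es\ne I\subseteq[n]}q_IS_I$, and let $A\subseteq[n]$ be the set of terminals that occur in this expression. A \emph{zero-lift} of $q$ replaces each $i\in A$ by a set $I_i\subseteq[n+1]$, where the $I_i$ are disjoint and non-empty.

The form $q$ is \emph{balanced} if $\sum_{I\ni j}q_I=0$ for all $j\in[n]$, and \emph{superbalanced} if all its images under permutations of $T$ are balanced. The sum is $qB^{jN}$, so superbalance means that $q$ vanishes on every Bell pair, as observed in \cite{HHR}. The map $\pi$ sends $B^{uv}$ to $B^{\varphi(u)\varphi(v)}$, or to $0$ if $\varphi(u)=\varphi(v)$. Hence a form is superbalanced if and only if its lift is.

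\begin{theorem}[{\cite[Theorem 5]{AH}}]\label{main}
Every zero-lift of a superbalanced facet of $H_n$ is a superbalanced facet of $H_{n+1}$.
\end{theorem}

\begin{proof}
Let $q$ be a superbalanced facet and $q'$ its lift along a split. Since $F(q)$ contains all Bell pairs, Lemma~\ref{split} applies by \eqref{bell}. It shows that $F(q')$ spans $\pi^{-1}(\ker q)=\ker q'$, so $q'$ is a superbalanced facet. By iteration, the same holds for the lift along any surjection.

Now $q$ and its zero-lift are both lifts of one form $q_0$ on the terminals $A\cup\{N\}$. For $q$, fix $A$ and send everything else to $N$. For the zero-lift, send $I_i$ to $i$ and everything else to $N$. By \eqref{down}, $q_0$ is a superbalanced facet, and therefore so is the zero-lift.
\end{proof}

\subsection{Arbitrary facets}

Superbalance was used only to separate the breakpoints in \eqref{fork}. We now show that they are almost always separated anyway. For distinct terminals $x,y$ let
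\[
 \mu_{xy}S=S_x+S_y-S_{xy}.
\]
This form is valid, because the union of cuts for $x$ and $y$ is a cut for $\{x,y\}$ weighing at most their sum. The inequality $\mu_{xy}S\ge0$ is \emph{subadditivity}. Note that $\mu_{xy}$ equals $2$ on $B^{xy}$ and vanishes on every other Bell pair.

The next lemma is a form of the monogamy of mutual information \cite{HHM}. We include the standard proof.

\begin{lemma}\label{mmi}
If $K\subseteq J\subseteq T\setminus\{x\}$, then $d^x_K-d^x_J\ge\sum_{j\in J\setminus K}\mu_{xj}$ on $H_T$.
\end{lemma}

\begin{proof}
By telescoping, we may assume $J=K\cup\{j\}$ with $j\notin K$. The claim then reads
\[
 S_{xj}+S_{Kx}+S_{Kj}\ge S_x+S_j+S_K+S_{Kxj}.
\]
Let $X,Y,Z$ be min-cuts for the three terms on the left. Then
\[
 (X\cap Y)\setminus Z,\qquad (X\cap Z)\setminus Y,\qquad (Y\cap Z)\setminus X,\qquad X\cup Y\cup Z
\]
are cuts for the four terms on the right. Changing the membership of a vertex in one of $X,Y,Z$ changes its membership in exactly one of these four sets. So no edge crosses more of the four cuts than of the three.
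\end{proof}

\begin{theorem}\label{all}
Let $q$ be a facet of $H_T$ and $\varphi:T'\to T$ a surjection. The lift of $q$ fails to be a facet of $H_{T'}$ if and only if $q$ is a positive multiple of some $\mu_{xy}$ with $|\varphi^{-1}(x)|\ge2$.
\end{theorem}

\begin{proof}
First let $\varphi$ be a split of $x$ into $a,b$. If the lift is not a facet, then by Lemma~\ref{split} some $d^x_K-d^x_J$ with $K\ne J$ vanishes on $F(q)$. This form is nonzero by \eqref{bell}, so after possibly exchanging $K$ and $J$ it is a positive multiple of $q$. It is then valid, and \eqref{bell} forces $K\subsetneq J$. Take $y\in J\setminus K$. By Lemma~\ref{mmi}, $\mu_{xy}$ vanishes on $F(q)$, so $q$ is a positive multiple of $\mu_{xy}$.

Conversely, the lift of $\mu_{xy}$ is $d^y_\es-d^y_{ab}$, which is at least $\mu_{ya}+\mu_{yb}$ by Lemma~\ref{mmi}. Its roots satisfy the two independent equations $\mu_{ya}=\mu_{yb}=0$, so it is not a facet.

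Now let $\varphi$ be arbitrary, and call $(q,\varphi)$ \emph{exceptional} if it satisfies the condition in the theorem. In that case $\varphi$ factors through a split of $x$, and the lift is not a facet by the previous paragraph and \eqref{down}.

Otherwise we use induction on $|T'|-|T|$, the case of a bijection being trivial. Write $\varphi=\varphi_1\circ\psi$, where $\psi$ is a surjection and $\varphi_1$ splits some terminal into $a,b$. The lift $q_1$ of $q$ along $\varphi_1$ is a facet by the first paragraph. It remains to check that $(q_1,\psi)$ is not exceptional. Suppose that $q_1=c\mu_{uv}$ with $c>0$ and $|\psi^{-1}(u)|\ge2$. Then $q_1$ is nonzero on just one Bell pair, namely $B^{uv}$. As a lift, it vanishes on $B^{ab}$ and takes equal values on $B^{aj}$ and $B^{bj}$ for every other terminal $j$. So $u,v\notin\{a,b\}$. But then $q=c\mu_{uv}$ and $|\varphi^{-1}(u)|\ge2$, a contradiction.
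\end{proof}

Lemma~\ref{split} applies to faces of any dimension, which suggests a further question.

\begin{problem}
Let $F$ be a face of $H_T$ on which no $\mu_{xy}$ with $y\ne x$ vanishes identically. After splitting $x$, does the face $H_{T'}\cap\pi^{-1}(F)$ have the same codimension as $F$?
\end{problem}

\section{Conclusion}

The dimension of the HEC and the lifting of its facets both follow from the two min-cut formulas in \eqref{fork}. Neither balance nor the choice of sink is essential, and the only obstruction to lifting a facet is the splitting of a terminal in a subadditivity inequality. In particular, each non-superbalanced facet found in \cite{JC} gives facets of $H_n$ for all $n\ge7$. The question raised in \cite{AH}, whether far fewer than $M(n)$ vertices suffice to realize $H_n$, is not affected by our arguments.

\end{document}
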